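\documentclass[11pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\weyl}{\mathsf W}
\newcommand{\Br}{\mathrm{Br}^+}
\newcommand{\LB}{\widetilde B}
\newcommand{\tA}{\widetilde{\mathrm A}_q(\mathfrak n(w))}
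\newcommand{\cdual}{\mathcal D}
\newcommand{\PD}{\varrho}
\newcommand{\eqfr}{\equiv_{\mathrm{fr}}}
\newcommand{\Dfd}{\mathrm D^{\mathrm{fd}}}
\newcommand{\Dsg}{\mathrm D_{\mathrm{sg}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\sS}{\mathsf S}
\newcommand{\sD}{\mathsf D}
\newcommand{\sa}{\mathsf a}
\newcommand{\bg}{\overline{\mathrm g}}
\newcommand{\ep}{\varepsilon}

\title{Quantum twists and periodic braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 13F60, 16G20, 20F36}
\keywords{quantum twist automorphism, localized crystals, periodic braids,
preprojective algebras, Zamolodchikov periodicity}

\begin{document}

\begin{abstract}
Kimura and Oya asked for which Weyl group elements $w$ the quantum twist
automorphism is periodic. We attach a positive braid $\beta$ to a reduced
expression of $w$ and answer the question, in every symmetrizable type, when
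$\beta$ is a product of two commuting positive braids of full support. This
covers all proper powers and all braids divisible by three half twists. The
twist is then periodic if and only if $\beta$ is of finite type and has a
central power. More precisely, we compute the growth of the twist from the
action of $\beta$ on the derived category of a preprojective algebra. We deduce
a formula for the dynamical degree, and we find the exact period for third and
higher powers of a word.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a symmetrizable generalized Cartan matrix with index set $J$ and Weyl group
$\weyl$, and let $w\in\weyl$ have full support. The quantum twist $\eta_w$ of
Kimura and Oya \cite{KO21} is an automorphism of the localized quantum unipotent
coordinate ring $\tA$ that permutes the upper global basis. Its inverse
therefore defines a permutation $\cdual_w$ of the localized crystal $\LB(w)$.
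The order of $\cdual_w$ modulo frozen variables is the \emph{period}
$\PD(w)\in\Z_{>0}\cup\{\infty\}$. Kimura and Oya showed that the period of the
longest element of a finite Weyl group divides $6$, and they asked for a
necessary and sufficient condition on $w$ for periodicity
\cite[Section~8]{KO21}.

Periods are known for particular families. Jung and Park \cite{JP25} treated
the minuscule elements in type $A$ and made conjectures for other elements. Jung
\cite{J26} proved that Kashiwara's similarity maps commute with quantum twists
and used this to treat families in types $B$ and $C$. Jung and Oh \cite{JO26}
extended the twist to positive braids.

For a power $c^N$ of a Coxeter word, the problem is that of Zamolodchikov
periodicity for the product of the Dynkin diagram with $A_{N-1}$. Periodicity
holds in finite type \cite{Kel13}, and the bipartite quivers with this property
are classified in \cite{GP19}. Shen and Weng \cite{SW21} proved the periodicity
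for $c^N$ by rotating configurations of flags; see also
\cite[Appendix~A]{Miz26}. That method rests on the fact that a power of the
braid $c$ is central. Ishibashi and Kano \cite{IK24} computed the entropy of the
corresponding transformation for acyclic quivers, which is the case $N=2$.

In this paper, we show that a central power is also \emph{necessary} for
periodicity, for the powers of an arbitrary word and in a larger range. Choose a
reduced expression of $w$, and let $J_0\subset J$ be the set of letters that
occur at least twice. We assume that $J_0$ is nonempty and connected. Deleting
the other letters leaves a word, the \emph{core}, which need not be reduced. Let
$\beta$ be the positive braid that it represents. Every word in which no letter
occurs exactly once is a core (Lemma~\ref{lem:core}).

We say that $\beta$ is \emph{periodic} if $\weyl_{J_0}$ is finite and
$\beta^a=\Delta^{2b}$ for some $a,b\ge1$, where $\Delta$ is the half twist of
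$J_0$. We say that $\beta$ is \emph{split} if
\[
\beta=uv=vu
\]
for positive braids $u$ and $v$ with support $J_0$. Every power $u^N$ with
$N\ge2$ is split. In finite type, so is $\Delta^2u$ for every positive $u$ of
full support. Our main result, Theorem~\ref{thm:periodicity}, states that for
split $\beta$,
\begin{equation}\label{eq:intro-main}
\PD(w)<\infty\quad\Longleftrightarrow\quad\beta\text{ is periodic}.
\end{equation}

The equivalence comes from a formula for the growth of the twist. Let
$\delta_w(n)$ be the size of the $g$-vector of the $n$-th twist of the product
of the initial cluster variables. The braid $\beta$ acts on the derived category
of a preprojective algebra $\Pi$ by a bimodule $L_\beta$. Let $S$ be the sum of
the simple modules lying over $J_0$. Theorem~\ref{thm:growth} states that for
split $\beta$,
\begin{equation}\label{eq:intro-growth}
\delta_w(n)\asymp\sum_{p\ge0}\dim H^{2p-n}(L_\beta^{p}\otimes S).
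\end{equation}
Consequently, the dynamical degree of the twist is $e^t$, where $t$ solves
$h_\beta(t)=2t$ and $h_\beta$ is the entropy function of $\beta$
(Corollary~\ref{cor:degree}).

We also determine exact periods. Suppose that $\beta$ is periodic and that the
core is the $N$-th power of a word, with $N\ge3$. Write the ratio of the lengths
of $\beta$ and $\Delta^2$ as $b/a$ in lowest terms. Theorem~\ref{thm:exact}
gives
\[
\PD(w)=\begin{cases}
a+b&\text{if $\Delta$ is central and $a$ is even},\\
2(a+b)&\text{otherwise}.
\end{cases}
\]

We do not classify the periodic twists for all $w$. Without the splitting
hypothesis we prove only the implication $\Leftarrow$ in \eqref{eq:intro-main},
which is the part accessible by rotating flags, and the upper bound in
\eqref{eq:intro-growth}. The implication $\Rightarrow$ can then fail
(Example~\ref{ex:sharp}).

The proofs regard the algebras $\Pi/L_w$ of Buan, Iyama, Reiten, and Scott
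\cite{BIRS09} as noncommutative hypersurfaces. We define such a hypersurface
$R_\beta$, as a dg algebra, for every positive braid. We show that the growth of
its Betti numbers is unchanged by conjugation and by the insertion of a new
letter, so that it measures the twist. For split $\beta$ we compute these Betti
numbers exactly (Theorem~\ref{thm:tor}). This is an analogue of Shamash's
theorem for commutative local rings \cite{Sha69}, and the morphism $\chi$ in
\eqref{eq:chi} plays the role of Eisenbud's operator \cite{Eis80}. The method of
reading the left divisors of a braid from its action on simple modules is due to
Brav and Thomas \cite{BT11}. Nonsymmetric types are reached through the
similarity maps of \cite{J26}.

Section~\ref{sec:prelim} collects the facts on crystals and braids.
Section~\ref{sec:preproj} characterizes periodic braids by their action on
$\Pi$-modules. Section~\ref{sec:R} constructs $R_\beta$ and proves
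Theorem~\ref{thm:tor}. Section~\ref{sec:main} proves \eqref{eq:intro-main} and
\eqref{eq:intro-growth}, and Section~\ref{sec:app} computes periods and
dynamical degrees.

\section{Localized crystals and positive braids}\label{sec:prelim}

\subsection{Periods and \texorpdfstring{$g$}{g}-vectors}

Fix a reduced expression $(j_1,\dots,j_\ell)$ of $w$. A position $k$ is
\emph{unfrozen} if the letter $j_k$ occurs again later. We write $k^-$ for the
previous occurrence of $j_k$, when there is one. Let
$\sD_k=\sD(s_{j_1}\cdots s_{j_k}\Lambda_{j_k},\Lambda_{j_k})$ be the quantum
minors, and let $\mathsf d_k\in\LB(w)$ be their labels.

We use the following results of \cite{GY21,Qin20}, which are recalled in
\cite[Section~3.3]{J26}. The algebra $\tA$ is a quantum cluster algebra with
initial variables $\sD_k$, and its exchange matrix $\mathsf B$ has full rank.
There is a bijection $\mathrm g\colon\LB(w)\to\Z^\ell$, the left $g$-vector,
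with the following property. In the Laurent expansion of the basis element
labelled by $x$, the exponent $\mathrm g(x)$ occurs, and every exponent has the
form $\mathrm g(x)+\mathsf B\mathbf n$ with $\mathbf n\ge0$.

Let $\bg(x)$ be the unfrozen part of $\mathrm g(x)$. Then $x$ and $x'$ differ by
a Laurent monomial in the frozen variables, written $x\eqfr x'$, exactly when
$\bg(x)=\bg(x')$. Let $\rho$ be the element with
$\mathrm g(\rho)=(1,\dots,1)$, and set
\[
\delta_w(n)=\|\bg(\cdual_w^{\,n}\rho)\|_1\qquad(n\ge0).
\]
For nonnegative sequences $f$ and $f'$, we write $f\preceq f'$ if there is a
constant $C$ with
\[
f(n)\le C\sum_{|m-n|\le C}f'(m)\qquad(n\ge C).
\]
We write $f\asymp f'$ if $f\preceq f'\preceq f$.

\begin{lemma}\label{lem:initial}
If $\cdual_w^{\,n}(\mathsf d_k)\eqfr\mathsf d_k$ for every $k$, then
$\cdual_w^{\,n}(x)\eqfr x$ for every $x\in\LB(w)$.
\end{lemma}

\begin{proof}
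The automorphism $\phi=\eta_w^{-n}$ multiplies each $\sD_k$ by a frozen Laurent
monomial and a power of $q$. It therefore extends to the quantum torus and
preserves the unfrozen parts of exponents.

Let $k$ be unfrozen. The mutated variable is $\sD_k^{-1}M(1+Y_k)$, where $M$ and
$Y_k$ are Laurent monomials not involving $\sD_k$, and $Y_k$ has exponent
$\mathsf Be_k$. Its image under $\phi$ lies in the mutated quantum torus. Hence
$1+Y_k$ divides a monomial multiple of $1+\phi(Y_k)$. Comparing Newton
polytopes, we see that $\phi(Y_k)$ has exponent $m_k\mathsf Be_k$ for a rational
number $m_k$. If the unfrozen part of $\mathsf Be_k$ is nonzero, then $m_k=1$.

Now apply $\phi$ to the basis element labelled by $x$. The resulting exponents
have the form $g'+\sum_kn_km_k\mathsf Be_k$ with $n_k\ge0$, where $g'$ occurs
and has unfrozen part $\bg(x)$. One of them is
$\mathrm g(\cdual_w^{\,n}x)$. For this one, all $n_km_k\le0$, because $g'$
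occurs and $\mathsf B$ has full rank. So $n_k=0$ whenever $m_k=1$, and
$\bg(\cdual_w^{\,n}x)=\bg(x)$.
\end{proof}

\subsection{Cores}

For $K\subset J$, let $\Br_K$ be the Artin monoid on the generators $\sigma_j$,
$j\in K$. We write $|\alpha|$ for the length of $\alpha$, and
$\alpha\le\alpha'$ if $\alpha$ is a left divisor of $\alpha'$. The $\sigma_j$,
$j\in K$, have a common multiple only if $\weyl_K$ is finite, and their least
common multiple is then the half twist of $K$ \cite{BS72}.

From now on, $J_0$ and $\beta\in\Br_{J_0}$ are as in the Introduction, and $J_0$
is nonempty and connected. If $\weyl_{J_0}$ is finite, we define $j^*$ by
$\Delta\sigma_j=\sigma_{j^*}\Delta$.

\begin{lemma}\label{lem:core}
A word in which no letter occurs exactly once is the core of a reduced
expression for a larger symmetrizable Cartan matrix.
\end{lemma}

\begin{proof}
Let the word be $(j_1,\dots,j_r)$. For each $k$, attach a new vertex $t_k$ to
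$j_k$ by a simple edge, and consider $(t_1,j_1,\dots,t_r,j_r)$. The roots
attached to the positions $2k-1$ and $2k$ contain the simple root of $t_k$ with
coefficient $1$. They are therefore positive, and the word is reduced.
\end{proof}

\subsection{Unfolding}\label{subsec:unfold}

By \cite[Proposition~14.1.2]{Lus93}, the Cartan matrix is obtained from a
loop-free graph with vertex set $I$ and an automorphism $\sa$. The orbits $F_j$
of $\sa$ are indexed by $j\in J$, and no edge joins two vertices of one orbit.
Put $F_K=\bigcup_{j\in K}F_j$.

The homomorphism $\Theta(s_j)=\prod_{i\in F_j}s_i$ takes reduced expressions to
reduced expressions \cite[Lemma~1.1]{J26}, so it lifts to the Artin monoids. We
index the positions in the reduced expression of $\Theta(w)$ by the pairs
$(k,i)$ with $i\in F_{j_k}$. By \cite[Theorems~3.3 and~4.2]{J26}, there is a map
$\widetilde\Upsilon\colon\LB(w)\to\LB(\Theta(w))$ with
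\begin{equation}\label{eq:similarity}
\widetilde\Upsilon\circ\cdual_w=\cdual_{\Theta(w)}\circ\widetilde\Upsilon,
\qquad
\mathrm g(\widetilde\Upsilon x)_{(k,i)}=\mathrm g(x)_k .
\end{equation}

\section{Braids and preprojective algebras}\label{sec:preproj}

\subsection{The bimodules \texorpdfstring{$L_\alpha$}{L}}

Enlarge the graph by an $\sa$-fixed vertex joined twice to every other vertex.
It is then connected and not of Dynkin type. Let $\Pi$ be its preprojective
algebra over $\C$, graded by path length, with idempotents $e_i$ and simple
modules $S_i$. The automorphism $\sa$ acts on $\Pi$.

All tensor products are derived, and they are taken over $\Pi$ unless indicated
otherwise. A complex is \emph{connective} if its cohomology lies in degrees
$\le0$. Its \emph{composition factors} are those of its cohomology. Let
$\Dfd(\Pi)$ be the thick subcategory generated by the $S_i$, and put
$L_i=\Pi(1-e_i)\Pi$. We use the following facts; see \cite{BIRS09},
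\cite[Sections~1.1 and~2]{AIRT12}, and \cite[Section~5]{BKT14}.

\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} Each $S_i$ has a linear projective resolution of length $2$. For
$X\in\Dfd(\Pi)$ and perfect $Y$, one has $\Hom(X,Y)\cong\Hom(Y,X[2])^*$. The
dimension of $\Ext^1(S_i,S_{i'})$ is the number of edges joining $i$ and $i'$.
\item\label{P2} The bimodule $L_i$ is invertible, and
$L_i\otimes S_i\cong S_i[1]$. If $x=s_{i_1}\cdots s_{i_r}$ is reduced, then
multiplication identifies $L_{i_1}\otimes\cdots\otimes L_{i_r}$ with an ideal
$L_x$. This ideal depends only on $x$ and has projective dimension at most $1$
on each side.
\item\label{P3} If $\ell(xs_i)>\ell(x)$, then $L_x\otimes S_i=L_x/L_{xs_i}$ is a
module, and its dimension vector is the image under $x$ of the $i$-th simple
root. Dually, if $\ell(s_ix)>\ell(x)$, then
$L_x^{-1}\otimes S_i=(S_i\otimes L_x)^*$ is a module.
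\end{enumerate}

For $\alpha\in\Br_J$, let $L_\alpha$ be the tensor product of the $L_i$ along a
word for $\Theta(\alpha)$, and let $\ep_\alpha\colon L_\alpha\to\Pi$ be the
product of the inclusions. By \ref{P2}, the pair $(L_\alpha,\ep_\alpha)$ is
independent of the word. The complex $L_\alpha$ is connective and
$\sa$-invariant. We set
\[
\sS_j=\bigoplus_{i\in F_j}S_i=\Pi/L_{\sigma_j},\qquad
S=\bigoplus_{j\in J_0}\sS_j .
\]
For $X\in\Dfd(\Pi)$, there is a triangle
\begin{equation}\label{eq:twist}
L_{\sigma_j}\otimes X\longrightarrow X\longrightarrow
\bigoplus_{i\in F_j}\RHom(X,S_i)^*\otimes_\C S_i .
\end{equation}
If $\weyl_{J_0}$ is finite, then $\Theta(\Delta)$ is the half twist of
$F_{J_0}$. Hence \ref{P2} and \ref{P3} give an involution $\nu$ of $F_{J_0}$
with
\begin{equation}\label{eq:Delta}
L_\Delta\otimes S_i\cong S_{\nu(i)}[1],\qquad \nu(F_j)=F_{j^*}.
\end{equation}

\subsection{A criterion for periodicity}

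\begin{lemma}[cf.\ \cite{BT11}]\label{lem:divisor}
Let $\alpha\in\Br_J$ and $i\in F_j$. Then $\sigma_j\le\alpha$ if and only if
$\Hom(L_\alpha,S_i)=0$, where $L_\alpha$ is regarded as a complex of left
modules.
\end{lemma}

\begin{proof}
If $\alpha=\sigma_j\alpha'$, then
$\Hom(L_\alpha,S_i)=\Hom(L_{\alpha'},S_i[-1])=0$.

We prove the converse by induction on $|\alpha|$. The hypothesis excludes
$\alpha=1$. Suppose that $\sigma_j\not\le\alpha$, and choose $k$ with
$\sigma_k\le\alpha$. Let $x=\sigma_k\sigma_j\sigma_k\cdots$ be the longest
alternating product of this form that divides $\alpha$, and write
$\alpha=x\alpha'$. The length of $x$ is less than the order of $s_js_k$. By
\ref{P3}, $M=L_x^{-1}\otimes S_i$ is a nonzero module. It has a simple submodule
$S_{i'}$ with $i'\in F_l$ and $l\in\{j,k\}$.

We have $\Hom(L_{\alpha'},M)=0$, and $L_{\alpha'}$ is connective. Thus
$\Hom(L_{\alpha'},S_{i'})=0$, and $\sigma_l\le\alpha'$ by induction. By the
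maximality of $x$, its last letter is $l$. Then $L_x\otimes S_{i'}$ lies in
degree $-1$, so $\Hom(S_{i'},M)=\Hom(L_x\otimes S_{i'},S_i)=0$. This is a
contradiction.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $1\ne\alpha\in\Br_{J_0}$. If $L_\alpha\otimes S\cong S[m]$, then
$\weyl_{J_0}$ is finite and $\alpha=\Delta^m$.
\end{lemma}

\begin{proof}
We have $m\ge0$ and $\Hom(L_\alpha,S_i)=H^0(L_\alpha^{-1}\otimes S_i)$. If $m$
were $0$, this space would be nonzero for all $i\in F_{J_0}$, and
Lemma~\ref{lem:divisor} would give $\alpha=1$. So $m>0$, the space vanishes for
all $i\in F_{J_0}$, and every $\sigma_j$ with $j\in J_0$ divides $\alpha$. Hence
$\weyl_{J_0}$ is finite and $\alpha=\Delta\alpha'$. By \eqref{eq:Delta},
$L_{\alpha'}\otimes S\cong S[m-1]$, and we conclude by induction on $m$.
\end{proof}

\begin{proposition}\label{prop:bounded}
If $\dim H^*(L_\beta^p\otimes S)$ is bounded on an infinite set of integers
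$p\ge0$, then $\beta$ is periodic.
\end{proposition}

\begin{proof}
Each $X=L_\beta^p\otimes S_i$ is a complex of graded modules with
$\Hom(X,X)=\C$ and $\Hom(X,X[1])=0$. We claim that, up to shift, only finitely
many such objects satisfy $\dim H^*(X)\le C$.

Indeed, $X$ is an iterated extension of at most $C$ objects
$S_{i'}\langle a\rangle[b]$, where $\langle a\rangle$ is the grading shift. By
\ref{P1}, there are no extensions between two of them unless their values of $a$
and of $b$ both differ by at most $3$. Since $X$ is indecomposable, the pairs
$(a,b)$ lie in a box of bounded size. After shifting, there are thus finitely
many possibilities for the terms of the minimal graded projective resolution of
$X$. For fixed terms, the differentials form a scheme of finite type, on which
the graded automorphisms of the terms act. The tangent space at $X$, modulo the
tangent space to the orbit, embeds in $\Hom(X,X[1])=0$. So the orbit is open,
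and the claim follows.

We can therefore find $p<p'$ such that $L_\beta^{p'}\otimes S_i$ is a shift of
$L_\beta^p\otimes S_i$ for every $i\in F_{J_0}$. Thus
$L_\beta^{p'-p}\otimes S_i\cong S_i[m_i]$. For adjacent $i$ and $i'$, the
complex $\RHom(S_i,S_{i'})$ is nonzero exactly in degree $1$, so $m_i=m_{i'}$.
Also $m_{\sa(i)}=m_i$. As $J_0$ is connected, all $m_i$ are equal, and
Lemma~\ref{lem:shift} applies to $\beta^{p'-p}$.
\end{proof}

\section{The algebra of a positive braid}\label{sec:R}

Let $\cB$ be the monoidal stable $\infty$-category of complexes of
$\Pi$-bimodules. An algebra object of $\cB$ is a dg algebra with a homomorphism
from $\Pi$. We refer to \cite[Chapter~4]{Lur17} for algebras, modules, and
relative tensor products in this setting.

\subsection{The construction of \texorpdfstring{$R_\alpha$}{R}}

\begin{lemma}\label{lem:contractible}
If $\alpha\le\alpha'$, then the space of morphisms $L_{\alpha'}\to L_\alpha$
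over $\Pi$ is contractible.
\end{lemma}

\begin{proof}
Write $\alpha'=\alpha\kappa$. Since $L_\kappa$ is connective and $\Pi$ lies in
degree $0$, the space $\Map(L_\kappa,\Pi)$ is the discrete set of bimodule maps
$H^0(L_\kappa)\to\Pi$. Likewise $\Map(L_{\alpha'},\Pi)$ is discrete. The space
in question is the fiber over $\ep_{\alpha'}$ of
\[
\Map(L_\kappa,\Pi)\simeq\Map(L_{\alpha'},L_\alpha)\longrightarrow
\Map(L_{\alpha'},\Pi),\qquad f\longmapsto\ep_\alpha\otimes f .
\]
This fiber contains $\ep_\kappa$, so it remains to prove injectivity. The image
of $H^0(\ep_\alpha)$ contains all sufficiently long paths. If
$\ep_\alpha\otimes f=0$, then these paths annihilate the image of $f$. By
\ref{P1}, $\Hom(S_i,\Pi)=0$ for all $i$, and hence $f=0$.
\end{proof}

Let $R_\alpha$ be the cofiber of $\ep_\alpha$.

\begin{proposition}\label{prop:algebra}
The object $R_\alpha$ has a unique algebra structure with unit $\Pi\to R_\alpha$.
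If $\alpha\le\alpha'$, there is a unique algebra map $R_{\alpha'}\to R_\alpha$
in $\cB$.
\end{proposition}

\begin{proof}
Let $n\ge0$ and $\alpha_1,\dots,\alpha_n\ge\alpha$. The fiber of
$\Pi\to R_{\alpha_1}\otimes\cdots\otimes R_{\alpha_n}$ is the colimit, over
$\Pi$, of the punctured cube with vertices $\bigotimes_{k\in U}L_{\alpha_k}$,
where $\varnothing\ne U\subset\{1,\dots,n\}$. Passing to fibers identifies
morphisms under $\Pi$ with morphisms over $\Pi$. Hence the space of morphisms
\[
R_{\alpha_1}\otimes\cdots\otimes R_{\alpha_n}\longrightarrow R_\alpha
\]
under $\Pi$ is a limit of spaces that are contractible by
Lemma~\ref{lem:contractible}. It is therefore contractible.

Thus, in the monoidal $\infty$-category of objects under $\Pi$, the planar
endomorphism operad of $R_\alpha$ is contractible. So is the space of algebra
structures on $R_\alpha$. The same argument applies to the two-coloured planar
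operad of algebra maps.
\end{proof}

If $\alpha$ lifts a Weyl group element $x$, then $R_\alpha$ is the ordinary
algebra $\Pi_x:=\Pi/L_{\Theta(x)}$. In general, $R_\alpha$ is an iterated
extension of the bimodules $L_\kappa\otimes\sS_j$, where $\kappa\sigma_j$ runs
over the prefixes of a word for $\alpha$. It is therefore connective with
finite-dimensional cohomology. Its simple modules, on either side, are the $S_i$
with $i\in F_{\supp(\alpha)}$.

For $R=R_\alpha$, let $\Dfd(R)$ be the derived category of dg modules with
finite-dimensional cohomology, and let $\Dsg(R)$ be its quotient by the perfect
modules. Let $M\in\Dfd(R)$. Over $\Pi$, the action $R\otimes M\to M$ is split by
the unit, whose cofiber is $L_\alpha\otimes M[1]$. So there is a triangle of
$R$-modules
\begin{equation}\label{eq:chi}
R\otimes M\longrightarrow M\xrightarrow{\ \chi\ }M'[2],
\qquad M'\cong L_\alpha\otimes M\ \text{ over }\Pi .
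\end{equation}
The module $R\otimes M$ is perfect by \ref{P1}, so $\chi$ is invertible in
$\Dsg(R)$.

\subsection{Conjugation and stabilization}

\begin{lemma}\label{lem:conj}
If $\kappa\alpha'=\alpha\kappa$ in $\Br_J$, then $L_\kappa\otimes-$ lifts to an
equivalence from the derived category of $R_{\alpha'}$ to that of $R_\alpha$.
\end{lemma}

\begin{proof}
Both $1\otimes\ep_{\alpha'}$ and $\ep_\alpha\otimes1$ are morphisms
$L_{\alpha\kappa}\to L_\kappa$ over $\Pi$, so they agree by
Lemma~\ref{lem:contractible}. The monoidal autoequivalence
$L_\kappa\otimes-\otimes L_\kappa^{-1}$ of $\cB$ thus carries $\ep_{\alpha'}$ to
$\ep_\alpha$. By Proposition~\ref{prop:algebra}, it carries the algebra
$R_{\alpha'}$ to the algebra $R_\alpha$.
\end{proof}

Let $(l_1,\dots,l_r)$ be a word for $\alpha$, extended by $l_{k+r}=l_k$. For
$k\ge1$ and $i\in F_{l_k}$, set
\[
\kappa_k=\sigma_{l_1}\cdots\sigma_{l_{k-1}},\qquad
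\alpha_k=\sigma_{l_k}\cdots\sigma_{l_{k+r-1}},\qquad
E_{k,i}=L_{\kappa_k}\otimes S_i .
\]
We call the $E_{k,i}$ the \emph{layers} of the word. We have
$\kappa_k\alpha_k=\alpha\kappa_k$, and a dg module over a connective algebra
with cohomology in one degree is determined by that cohomology. So by
Lemma~\ref{lem:conj}, the complex $E_{k,i}$ underlies a unique
$R_\alpha$-module, up to isomorphism. Now \eqref{eq:chi} gives
\begin{equation}\label{eq:helix}
E_{k,i}\cong E_{k+r,i}[2]\qquad\text{in }\Dsg(R_\alpha).
\end{equation}

An exact functor $\Dfd(R)\to\Dfd(R')$ will be called \emph{admissible} if it is
fully faithful, it preserves perfect modules, and its image generates $\Dsg(R')$
as a thick subcategory. Admissible functors are closed under composition.

\begin{lemma}\label{lem:markov}
If $t\notin\supp(\alpha)$, then the restriction functor
$\Dfd(R_\alpha)\to\Dfd(R_{\alpha\sigma_t})$ is admissible.
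\end{lemma}

\begin{proof}
Put $R=R_{\alpha\sigma_t}$ and $e=\sum_{i\in F_t}e_i$. The fiber of
$R\to R_\alpha$ is $L_\alpha\otimes\sS_t$. On the right, $e$ acts as the
identity on this fiber and as zero on $R_\alpha$. Hence
\[
R(1-e)\cong R_\alpha,\qquad Re_i\cong L_\alpha\otimes S_i\quad(i\in F_t).
\]
The first isomorphism shows that perfect modules are preserved. It also gives
$\RHom_R(R_\alpha,X)=(1-e)X=X$ for every $R_\alpha$-module $X$, so restriction
is fully faithful.

For $i\in F_t$, the cone of $L_\alpha\otimes S_i\to S_i$ is
$R_\alpha\otimes S_i$. So $Re_i$ has exactly one composition factor $S_i$, and
its other composition factors are $R_\alpha$-modules. Thus every simple
$R$-module lies in the thick subcategory generated by $R$ and the image.
\end{proof}

\begin{proposition}\label{prop:iota}
There is an admissible functor $\iota\colon\Dfd(R_\beta)\to\Dfd(\Pi_w)$. In
$\Dsg(\Pi_w)$, it sends the layer at each position of the core to the layer at
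the corresponding position of the reduced expression of $w$.
\end{proposition}

\begin{proof}
We restore the deleted letters one at a time. To pass from $\alpha\alpha'$ to
$\alpha\sigma_t\alpha'$, we use Lemmas~\ref{lem:conj} and~\ref{lem:markov} to
form the composite
\[
\Dfd(R_{\alpha\alpha'})\xrightarrow{L_\alpha^{-1}}
\Dfd(R_{\alpha'\alpha})\longrightarrow
\Dfd(R_{\alpha'\alpha\sigma_t})\xrightarrow{L_{\alpha\sigma_t}}
\Dfd(R_{\alpha\sigma_t\alpha'}).
\]
For a prefix $\kappa$ of $\alpha'\alpha$, it sends
$L_{\alpha\kappa}\otimes S_i$ to $L_{\alpha\sigma_t\kappa}\otimes S_i$. So it
matches the layers in one full period after the point of insertion. By
\eqref{eq:helix}, it matches all layers in the singularity category.
\end{proof}

\subsection{The Tor formula}

\begin{theorem}\label{thm:tor}
Let $\alpha=uv=vu$ in $\Br_J$. For a right $R_u$-module $N$ and a left
$R_v$-module $M$, one has
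\[
N\otimes_{R_\alpha}M\cong\bigoplus_{p\ge0}N\otimes L_\alpha^p\otimes M\,[2p].
\]
The natural map $N\otimes M\to N\otimes_{R_\alpha}M$ is the inclusion of the
summand with $p=0$.
\end{theorem}

\begin{proof}
Regard $P=\Z_{\ge0}^2$ as a monoidal category under addition, with one morphism
$(a,b)\to(a',b')$ when $a\ge a'$ and $b\ge b'$. Since $u$ and $v$ commute, the
pairs $((a,b),\ep_{u^av^b})$ span a full monoidal subcategory of
$P\times\cB_{/\Pi}$. By Lemma~\ref{lem:contractible}, its projection to $P$ is
an equivalence. We obtain a monoidal functor $P\to\cB$ sending $(a,b)$ to
$L_{u^av^b}$.

Presheaves of complexes on $P$ are the same as complexes of
$\Z_{\ge0}^2$-graded modules over $A=\C[x,y]$, and Day convolution is
$\otimes_A$. By the universal property of Day convolution
\cite[Section~4.8.1]{Lur17}, our functor extends to a $\C$-linear,
colimit-preserving monoidal functor $\Phi$ from such complexes to $\cB$, with
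$\Phi(x^ay^bA)=L_{u^av^b}$. By Proposition~\ref{prop:algebra}, $\Phi$ sends the
diagram of algebras
\[
A/(x)\longleftarrow A/(xy)\longrightarrow A/(y)
\qquad\text{to}\qquad
R_u\longleftarrow R_\alpha\longrightarrow R_v .
\]

The $A/(xy)$-module $A/(y)$ has a free resolution whose differentials are
alternately $y$ and $x$. Hence $A/(x)\otimes_{A/(xy)}A/(y)$ has one-dimensional
cohomology, of bidegree $(p,p)$, in each degree $-2p\le0$, and no other
cohomology. In the category of $A$-modules, an $(A/(x),A/(y))$-bimodule is a
module over $A/(x)\otimes_AA/(y)=\C$. It is therefore the sum of its shifted
cohomology groups. This gives an isomorphism of bimodules
\[
A/(x)\otimes_{A/(xy)}A/(y)\cong
\bigoplus_{p\ge0}A/(x)\otimes_A(xy)^pA\otimes_AA/(y)\,[2p],
\]
in which the summand with $p=0$ is included by the natural map. The functor
$\Phi$ preserves relative tensor products, so
\[
R_u\otimes_{R_\alpha}R_v\cong
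\bigoplus_{p\ge0}R_u\otimes L_\alpha^p\otimes R_v\,[2p]
\]
as $(R_u,R_v)$-bimodules. It remains to apply
$N\otimes_{R_u}-\otimes_{R_v}M$.
\end{proof}

\section{Growth and periodicity of quantum twists}\label{sec:main}

\subsection{Twists and Betti numbers}

We recall the additive categorification. The algebra $\Pi_w$ is
Iwanaga--Gorenstein of dimension at most $1$, and $\cC=\Dsg(\Pi_w)$ is the
stable category of submodules of projective $\Pi_w$-modules. It is Hom-finite
and $2$-Calabi--Yau. The modules
\[
T_{k,i}=\Pi_{s_{j_1}\cdots s_{j_k}}\,e_i\qquad(1\le k\le\ell,\ i\in F_{j_k})
\]
sum to a cluster-tilting object $T$, and those with $k$ frozen vanish in $\cC$
\cite{BIRS09}. The layers of the reduced expression are submodules of
projectives, and they fit into exact sequences
\begin{equation}\label{eq:layer}
0\longrightarrow E_{k,i}\longrightarrow T_{k,i}\longrightarrow
T_{k^-,i}\longrightarrow0,
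\end{equation}
where $T_{k^-,i}=0$ if $k^-$ is undefined \cite[Section~1.1]{AIRT12}. We write
$T_k$ and $E_k$ for the sums over $i\in F_{j_k}$.

For $\Theta(w)$, the rigid objects reachable from $T$ correspond bijectively to
the cluster monomials modulo frozen variables \cite{GLS11}. These monomials
belong to the upper global basis \cite{KKKO18}, and the twist acts on them as
the shift functor or its inverse \cite{GLS12}, \cite[Section~7]{KO21}. The
vector $\bg$ of a reachable object $X$ is, up to sign, the index of $X[c]$ with
respect to $T$, for a fixed integer $c$ \cite{FK10}. The signs and the value of
$c$ depend on conventions and play no role below.

By \eqref{eq:similarity}, $\widetilde\Upsilon(\mathsf d_k)$ corresponds to
$T_k$. Lemma~\ref{lem:initial} therefore gives, for $n\ge1$,
\begin{equation}\label{eq:dictionary}
\PD(w)\mid n\quad\Longleftrightarrow\quad
T_k[n]\cong T_k\ \text{ in $\cC$ for every }k .
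\end{equation}

\begin{proposition}\label{prop:betti}
One has $\delta_w(n)\asymp\dim\Tor^{R_\beta}_n(S,S)$.
\end{proposition}

\begin{proof}
Let $X\in\cC$ be rigid, and let $T^1\to T^0\to X\to T^1[1]$ be the triangle
given by the minimal right $\operatorname{add}T$-approximation. The objects
$T^0$ and $T^1$ have no common summand \cite{DK08}. So the norm of the index of
$X$ is the total number of their indecomposable summands. These numbers are at
most $\dim\Hom(T,X)$ and $\dim\Hom(X,T[1])=\dim\Hom(T,X[1])$, respectively.
Conversely, the triangle bounds both dimensions by a fixed multiple of the norm.

By \eqref{eq:similarity}, $\delta_w\asymp\delta_{\Theta(w)}$. Using the previous
paragraph and the $2$-Calabi--Yau property, we obtain
\[
\delta_w(n)\asymp\dim\Hom_\cC(T,T[n]).
\]
The right-hand side does not change, up to $\asymp$, when $T$ is replaced by
another object generating $\cC$ as a thick subcategory. By
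Proposition~\ref{prop:iota}, we may use $\iota S$. Since $\Pi_w$ is
Iwanaga--Gorenstein, morphisms $\iota S\to\iota S[n]$ in $\cC$ and in
$\Dfd(\Pi_w)$ coincide for large $n$ \cite{Buc21}. As $\iota$ is fully faithful,
they form the space $\Ext^n_{R_\beta}(S,S)=\Tor_n^{R_\beta}(S,S)^*$.
\end{proof}

\subsection{The growth formula}

Set
\[
d_\beta(n)=\sum_{p\ge0}\dim H^{2p-n}(L_\beta^p\otimes S).
\]

\begin{theorem}\label{thm:growth}
One has $\delta_w\preceq d_\beta$. If $\beta$ is split, then
$\delta_w\asymp d_\beta$.
\end{theorem}

\begin{proof}
Iterating \eqref{eq:chi} from $M_0=S$ gives connective $R_\beta$-modules $M_p$
with underlying complexes $L_\beta^p\otimes S$. The long exact sequences yield
\begin{equation}\label{eq:inequality}
\dim\Tor_n^{R_\beta}(S,S)\le\sum_{p\ge0}\dim\Tor^\Pi_{n-2p}(S,M_p).
\end{equation}
If $\beta=uv$ is a splitting, then $S$ is a module over both $R_u$ and $R_v$,
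and Theorem~\ref{thm:tor} makes \eqref{eq:inequality} an equality.

By Proposition~\ref{prop:betti}, it remains to compare the right-hand side of
\eqref{eq:inequality} with $d_\beta$. For a constant $C$ independent of $p$ and
$m$, we have
\begin{align*}
\dim\Tor_m^\Pi(S,M_p)&\le C\sum_{0\le a\le2}\dim H^{a-m}(M_p),\\
\dim H^{-m}(M_p)&\le C\sum_{0\le a\le C}\dim\Tor_{m-a}^\Pi(S,M_p).
\end{align*}
The first inequality follows from \ref{P1}. For the second, $M_p$ is a direct
summand of $R_\beta\otimes M_p$ over $\Pi$. As a complex of right $\Pi$-modules,
$R_\beta$ is a finite iterated extension of objects $S_i[a]$ with
$i\in F_{J_0}$ and $a\ge0$.
\end{proof}

\subsection{The periodicity criterion}

\begin{proposition}\label{prop:sufficient}
Suppose that $\weyl_{J_0}$ is finite, that $\Delta^n$ is central, and that
$\Delta^n=(\beta\Delta^2)^p$ for some $p\ge1$. Then $\PD(w)\mid n$. In
particular, if $\beta^a=\Delta^{2b}$, then $\PD(w)\mid2(a+b)$.
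\end{proposition}

\begin{proof}
Put $\pi=\nu^n$. It preserves each $F_j$, because $\Delta^n$ is central. Every
rotation $\beta_k$ of the core is conjugate to $\beta$, so
$\beta_k^p=\Delta^{n-2p}$. By \eqref{eq:Delta}, the layers of the core satisfy
\[
E_{k+p|\beta|,\,i}=L_{\kappa_k}\otimes L_{\beta_k}^p\otimes S_i
\cong E_{k,\pi(i)}[n-2p].
\]
This holds over $\Pi$, and hence over $R_\beta$ by the uniqueness of the module
structures. By \eqref{eq:helix} and Proposition~\ref{prop:iota}, the layers of
the reduced expression with $j_k\in J_0$ satisfy
$E_{k,i}\cong E_{k,\pi(i)}[n]$ in $\cC$.

Suppose that $k^-$ is defined, and put $L=L_{\Theta(s_{j_1}\cdots s_{j_{k-1}})}$.
Then $T_{k^-,i}=\Pi e_i/Le_i$, so $\Ext^1_\Pi(T_{k^-,i},E_{k,i})$ is a quotient
of $\Hom(Le_i,L\otimes S_i)=\C$. The sequence \eqref{eq:layer} does not split,
since $T_{k,i}$ has a simple top. Thus $\Hom_\cC(T_{k^-,i},E_{k,i}[1])$ is
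one-dimensional, and $T_{k,i}$ is the fiber of any of its nonzero elements.

Induction on $k$ now gives $T_{k,i}\cong T_{k,\pi(i)}[n]$ for $j_k\in J_0$. The
other positions are frozen, so \eqref{eq:dictionary} applies.
\end{proof}

\begin{theorem}\label{thm:periodicity}
Suppose that $\beta$ is split. The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The period $\PD(w)$ is finite.
\item The sequence $\delta_w$ is bounded.
\item The braid $\beta$ is periodic.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (i) implies (ii), and Proposition~\ref{prop:sufficient} shows that
(iii) implies (i).

Assume (ii). By Theorem~\ref{thm:growth}, $d_\beta$ is bounded. By \ref{P2},
the cohomology of $L_\beta^p\otimes S$ lies in degrees between $-p|\beta|$ and
$0$. Hence
\[
\sum_{p\le m}\dim H^*(L_\beta^p\otimes S)\le
\sum_{n\le(|\beta|+2)m}d_\beta(n)=O(m).
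\]
So $\dim H^*(L_\beta^p\otimes S)$ is bounded on an infinite set of $p$, and
Proposition~\ref{prop:bounded} gives (iii).
\end{proof}

\section{Exact periods and dynamical degrees}\label{sec:app}

\subsection{Exact periods}

\begin{theorem}\label{thm:exact}
Suppose that the core is the $N$-th power of a word, with $N\ge3$, and that
$\beta$ is periodic. Write $|\beta|/|\Delta^2|=b/a$ in lowest terms. Then
\[
\PD(w)=\begin{cases}
a+b&\text{if $\Delta$ is central and $a$ is even},\\
2(a+b)&\text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $n_0$ be the stated number. The Artin group of $J_0$ is torsion-free
\cite{Del72}. Since $\beta$ is periodic, a central power $\Delta^n$ therefore
equals $(\beta\Delta^2)^p$ as soon as the lengths agree, that is, when
$an=2p(a+b)$. It follows that $\beta^a=\Delta^{2b}$, and that
\begin{equation}\label{eq:n0}
n_0\mid n\quad\Longleftrightarrow\quad
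\Delta^n\text{ is central and is a power of }\beta\Delta^2 .
\end{equation}
Proposition~\ref{prop:sufficient} gives $\PD(w)\mid n_0$. Choose a large integer
$m$ congruent to $\PD(w)$ modulo $n_0$. Then $\PD(w)\mid m$, and it suffices to
prove that $n_0\mid m$.

The object $E_k[1]$ of $\cC$ is rigid, and by \eqref{eq:layer} its index is
$[T_{k^-}]-[T_k]$. Rigid objects are determined by their indices \cite{DK08}.
So \eqref{eq:dictionary} gives
\begin{equation}\label{eq:E-fixed}
E_k[m]\cong E_k\qquad\text{in }\cC .
\end{equation}

From now on, $k$ denotes a position of the core, with letter $j$. The rotation
$\beta_k$ has the form $u^N$, where $u$ has support $J_0$. Put $R=R_{u^N}$ and
$R'=R_{u^2}$. Lemma~\ref{lem:conj} and Proposition~\ref{prop:iota} give an
admissible functor $\iota'\colon\Dfd(R)\to\Dfd(\Pi_w)$, which sends $S_i$ to the
layer $E_{k,i}$ in $\cC$ for $i\in F_j$.

We claim that
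\begin{equation}\label{eq:conservative}
0\ne Z\in\Dfd(R')\quad\Longrightarrow\quad\iota'Z\ne0\text{ in }\cC .
\end{equation}
Indeed, every $S\otimes L_{\beta_k}^p\otimes Z$ is nonzero, as one sees from the
top cohomology of $L_{\beta_k}^p\otimes Z$. Theorem~\ref{thm:tor} for the
product $u^{N-2}\cdot u^2$ then shows that $\Ext^n_R(Z,S)\ne0$ for infinitely
many $n$. Since $\iota'$ is fully faithful, $\iota'Z$ is not perfect.

Fix $i\in F_j$. By \eqref{eq:conservative}, the layer $E_{k,i}$ is nonzero in
$\cC$, so its endomorphism algebra there is $\C$. By \eqref{eq:E-fixed}, there
is an isomorphism $E_{k,i}\cong E_{k,i'}[m]$ with $i'\in F_j$. Since $m$ is
large, it is induced by a morphism $f\colon S_i\to S_{i'}[m]$ of $R$-modules.

By Lemma~\ref{lem:conj}, the complex $M_p=L_{\beta_k}^p\otimes S_i$ underlies an
$R_u$-module, and it underlies only one $R$-module. So \eqref{eq:chi} gives
exact sequences
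\[
\Hom_R(M_{p+1}[2],S_{i'}[n])\xrightarrow{\ \chi\ }
\Hom_R(M_p,S_{i'}[n])\longrightarrow\Hom_\Pi(M_p,S_{i'}[n]).
\]
By the dual of Theorem~\ref{thm:tor} for the product $u\cdot u$, every element
of the last space comes from a morphism of $R'$-modules. Also
$\Hom_R(M_p[2p],S_{i'}[m])=0$ for $2p>m$. We can therefore write $f$ as a finite
sum
\[
f=\sum_pf_p\circ\chi^p,\qquad
f_p\in\Hom_{R'}(M_p[2p],S_{i'}[m]).
\]
The space $\Hom_\cC(E_{k,i},E_{k,i'}[m])$ is one-dimensional, so some $f_p$
becomes invertible in $\cC$. By \eqref{eq:conservative}, the cone of this $f_p$
is zero. Applying the powers of $\sa$, we obtain
\[
L_{\beta_k}^p\otimes\sS_j\cong\sS_j[m-2p].
\]
As $\beta_k^a=\Delta^{2b}$ acts on $\sS_j$ by $[2b]$, we have $a(m-2p)=2bp$. In
particular, $p$ is positive and independent of $k$.

The autoequivalence $\Psi=L_\beta^p[2p-m]\otimes-$ of $\Dfd(\Pi)$ thus fixes
$L_{\kappa_k}\otimes\sS_j$ for every position $k$ of the core. By
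\eqref{eq:twist}, if $\Psi$ fixes $\sS_l$, then it commutes with
$L_{\sigma_l}\otimes-$ on objects. Induction on $k$ shows that $\Psi$ fixes
$\sS_j$ for every $j\in J_0$. Lemma~\ref{lem:shift} gives
$\beta^p=\Delta^{m-2p}$. If $m$ is odd, then \eqref{eq:Delta} forces $j^*=j$ for
all $j\in J_0$. So $\Delta^m$ is central, and $n_0\mid m$ by \eqref{eq:n0}.
\end{proof}

\begin{example}
For a Coxeter word $c$ in finite type, the ratio for $c^N$ is $N/h$, where $h$
is the Coxeter number. In type $A_2$, the cores $c^3$, $c^4$, and $c^5$ have
periods $4$, $14$, and $16$. These are the familiar values for the cluster types
$D_4$, $E_6$, and $E_8$.

In type $E_8$, there is an element $x$ of length $10$ such that $x^{12}$ is the
longest element \cite{BM97}. Theorem~\ref{thm:exact} gives $\PD(x^5)=29$ and
$\PD(x^7)=31$.
\end{example}

\subsection{Dynamical degrees}

The dynamical degree of the twist is
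$\lambda_w=\limsup_n\delta_w(n)^{1/n}$. For $t\ge0$, put
\[
P_p(t)=\sum_m\dim H^{-m}(L_\beta^p\otimes S)\,e^{-mt},\qquad
h_\beta(t)=\lim_{p\to\infty}\frac1p\log P_p(t).
\]
The limit exists because $P_{p+p'}\le P_pP_{p'}$, as one sees by filtering
$L_\beta^{p'}\otimes S$ by its composition factors. The function $h_\beta$ is a
form of the categorical entropy of \cite{DHKK14}.

\begin{corollary}\label{cor:degree}
If $\beta$ is split, then $\log\lambda_w$ is the unique $t\ge0$ with
$h_\beta(t)=2t$. In particular, $\lambda_w>1$ if and only if $h_\beta(0)>0$.
\end{corollary}

\begin{proof}
The function $h_\beta$ is nonincreasing and $|\beta|$-Lipschitz, and
$h_\beta(0)\ge0$. So the equation has a unique solution. The series
\[
\sum_nd_\beta(n)e^{-nt}=\sum_pe^{-2pt}P_p(t)
\]
converges if $h_\beta(t)<2t$. It diverges if $h_\beta(t)>2t$ or $t=0$. Now apply
Theorem~\ref{thm:growth}.
\end{proof}

\begin{corollary}\label{cor:straight}
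Suppose that $w=x^N$ with $N\ge2$, and that $\ell(x^p)=p\,\ell(x)$ for all
$p\ge1$. Then $\delta_w(n)\asymp\|w^{\lfloor n/2\rfloor}\|$, for any norm on the
endomorphisms of the root lattice. In particular, $\lambda_w^2$ is the spectral
radius of $w$.
\end{corollary}

\begin{proof}
Here $J_0=J$, the braid $\beta$ is split, and $L_\beta^p=L_{\Theta(w^p)}$. By
\ref{P2} and \ref{P3}, $L_\beta^p\otimes\sS_j$ lies in degree $0$ or in degree
$-1$. Its dimension vector is, up to sign, the image under $w^p$ of the $j$-th
simple root. The assertion follows from Theorem~\ref{thm:growth}.
\end{proof}

For the square of a Coxeter element $c$, this gives the spectral radius of $c$,
in agreement with \cite{IK24}. The last example shows that the splitting
hypothesis cannot be dropped, even if one keeps a factorization into commuting
braids.

\begin{example}\label{ex:sharp}
In type $A_2$, let $m\ge1$ and take the core $(2,1,1,2,1,\dots,1)$, ending with
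$m+2$ letters $1$. Then $\beta=\Delta^2\sigma_1^m$, which is not periodic. The
unfrozen part of the quiver is a Dynkin diagram of type $D_{m+4}$. The twist
permutes the finitely many cluster variables up to frozen factors, so $\PD(w)$
is finite by Lemma~\ref{lem:initial}. The factors $\Delta^2$ and $\sigma_1^m$
commute, but the second does not have full support. By
Theorem~\ref{thm:periodicity}, the twists for $\beta^N$ with $N\ge2$, and for
$\Delta^{2N}\beta$ with $N\ge1$, all have infinite period.
\end{example}

\begin{thebibliography}{99}

\bibitem{AIRT12} C.~Amiot, O.~Iyama, I.~Reiten, and G.~Todorov,
\emph{Preprojective algebras and $c$-sortable words},
Proc. Lond. Math. Soc. (3) \textbf{104} (2012), 513--539.

\bibitem{BKT14} P.~Baumann, J.~Kamnitzer, and P.~Tingley,
\emph{Affine Mirkovi\'c--Vilonen polytopes},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014), 113--205.

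\bibitem{BT11} C.~Brav and H.~Thomas,
\emph{Braid groups and Kleinian singularities},
Math. Ann. \textbf{351} (2011), 1005--1017.

\bibitem{BS72} E.~Brieskorn and K.~Saito,
\emph{Artin-Gruppen und Coxeter-Gruppen},
Invent. Math. \textbf{17} (1972), 245--271.

\bibitem{BM97} M.~Brou\'e and J.~Michel,
\emph{Sur certains \'el\'ements r\'eguliers des groupes de Weyl et les
vari\'et\'es de Deligne--Lusztig associ\'ees},
Finite reductive groups, Progr. Math., vol. 141, Birkh\"auser, 1997, 73--139.

\bibitem{BIRS09} A.~B. Buan, O.~Iyama, I.~Reiten, and J.~Scott,
\emph{Cluster structures for $2$-Calabi--Yau categories and unipotent groups},
Compos. Math. \textbf{145} (2009), 1035--1079.

\bibitem{Buc21} R.-O. Buchweitz,
\emph{Maximal Cohen--Macaulay modules and Tate cohomology},
Math. Surveys Monogr., vol. 262, Amer. Math. Soc., 2021.

\bibitem{DK08} R.~Dehy and B.~Keller,
\emph{On the combinatorics of rigid objects in $2$-Calabi--Yau categories},
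Int. Math. Res. Not. IMRN (2008), Art. ID rnn029.

\bibitem{Del72} P.~Deligne,
\emph{Les immeubles des groupes de tresses g\'en\'eralis\'es},
Invent. Math. \textbf{17} (1972), 273--302.

\bibitem{DHKK14} G.~Dimitrov, F.~Haiden, L.~Katzarkov, and M.~Kontsevich,
\emph{Dynamical systems and categories},
Contemp. Math., vol. 621, Amer. Math. Soc., 2014, 133--170.

\bibitem{Eis80} D.~Eisenbud,
\emph{Homological algebra on a complete intersection, with an application to
group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{FK10} C.~Fu and B.~Keller,
\emph{On cluster algebras with coefficients and $2$-Calabi--Yau categories},
Trans. Amer. Math. Soc. \textbf{362} (2010), 859--895.

\bibitem{GP19} P.~Galashin and P.~Pylyavskyy,
\emph{The classification of Zamolodchikov periodic quivers},
Amer. J. Math. \textbf{141} (2019), 447--484.

\bibitem{GLS11} C.~Gei\ss, B.~Leclerc, and J.~Schr\"oer,
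\emph{Kac--Moody groups and cluster algebras},
Adv. Math. \textbf{228} (2011), 329--433.

\bibitem{GLS12} C.~Gei\ss, B.~Leclerc, and J.~Schr\"oer,
\emph{Generic bases for cluster algebras and the Chamber Ansatz},
J. Amer. Math. Soc. \textbf{25} (2012), 21--76.

\bibitem{GY21} K.~R. Goodearl and M.~T. Yakimov,
\emph{Integral quantum cluster structures},
Duke Math. J. \textbf{170} (2021), 1137--1200.

\bibitem{IK24} T.~Ishibashi and S.~Kano,
\emph{Entropy of cluster DT transformations and the finite-tame-wild trichotomy
of acyclic quivers}, arXiv:2403.01396.

\bibitem{J26} W.-S. Jung,
\emph{Similarity maps and quantum twists on localized crystals},
arXiv preprint, November 2026.

\bibitem{JO26} W.-S. Jung and S.-j. Oh,
\emph{Folding of cluster algebras}, arXiv:2611.17677.

\bibitem{JP25} W.-S. Jung and E.~Park,
\emph{Crystals and quantum twist automorphisms}, arXiv:2507.01306.

\bibitem{KKKO18} S.-J. Kang, M.~Kashiwara, M.~Kim, and S.-j. Oh,
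\emph{Monoidal categorification of cluster algebras},
J. Amer. Math. Soc. \textbf{31} (2018), 349--426.

\bibitem{Kel13} B.~Keller,
\emph{The periodicity conjecture for pairs of Dynkin diagrams},
Ann. of Math. (2) \textbf{177} (2013), 111--170.

\bibitem{KO21} Y.~Kimura and H.~Oya,
\emph{Twist automorphisms on quantum unipotent cells and dual canonical bases},
Int. Math. Res. Not. IMRN (2021), no.~9, 6772--6847.

\bibitem{Lur17} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Lus93} G.~Lusztig,
\emph{Introduction to quantum groups}, Progr. Math., vol. 110,
Birkh\"auser, 1993.

\bibitem{Miz26} Y.~Mizuno,
\emph{Rotation fixed points of undecorated braid varieties and fusion rings of
affine Lie algebras}, arXiv:2610.02034.

\bibitem{Qin20} F.~Qin,
\emph{Dual canonical bases and quantum cluster algebras}, arXiv:2003.13674.

\bibitem{Sha69} J.~Shamash,
\emph{The Poincar\'e series of a local ring},
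J. Algebra \textbf{12} (1969), 453--470.

\bibitem{SW21} L.~Shen and D.~Weng,
\emph{Cluster structures on double Bott--Samelson cells},
Forum Math. Sigma \textbf{9} (2021), Paper No.~e66.

\end{thebibliography}

\end{document}
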